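\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{teo}{Theorem}
\newtheorem{defi}{Definition}

\newcommand{\hits}{\rhd}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\title{Enveloping Actions on a Free Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alves and Batista proved that every partial action of a Hopf algebra $H$ on a
unital algebra $A$ has an enveloping action, and that the minimal one is unique.
We give a simpler proof. First, we show that the free module $H\otimes A$ is
itself an enveloping action, so that no ambient algebra, subalgebra or quotient is
needed. Second, we obtain the standard enveloping action as an image of this one,
and deduce its minimality and uniqueness by comparing two kernels. Finally, we
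show that the existence proof works in every braided monoidal category.
\end{abstract}

\maketitle

\section{Introduction}

Partial actions of groups come from the work of R. Exel on $C^*$-algebras
\cite{exel}. The globalization problem asks which of them are restrictions of
ordinary actions. It was studied by F. Abadie for topological spaces and
$C^*$-algebras \cite{abadie}, and solved for unital algebras by M. Dokuchaev and
R. Exel \cite{DE}, who worked inside the algebra of functions from the group to
$A$.

S. Caenepeel and K. Janssen introduced partial actions of Hopf algebras \cite{CJ},
and M. M. S. Alves and E. Batista proved that all of them have enveloping actions,
with a unique minimal one \cite[Theorems 1--3]{AB}. Their method is to embed $A$
in the convolution algebra $\Hom_k(H,A)$ and to verify that the submodule it
generates is a subalgebra containing $A$ as a right ideal. For uniqueness they
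define a comparison map on generators. Separate arguments then show that this map
is well defined, that it is multiplicative, that its target is minimal, and that
it is injective when its source is minimal. The later treatments known to us also
work in a space of maps out of $H$. This is so for weak Hopf algebras
\cite{CPQS}, for partial modules \cite{ABV,BHV}, and in the recent theorem of
F. Calder\'on and H. Pinedo for braided monoidal categories that are abelian and
left closed \cite{CP}.

Here we start from the partial action itself, regarded as a projection $p$ of
$H\otimes A$ onto $A=1_H\otimes A$. There is exactly one $H$-linear product on
$H\otimes A$ with
\[
ay=a\,p(y)\qquad (a\in A,\ y\in H\otimes A).
\]
The partial action axioms say that $p$ preserves this product. Associativity then
reduces to $a\,p(y)p(z)=a\,p(yz)$, and the conditions for an enveloping action can
be read off from the displayed rule.

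The closest earlier construction is that of M. Dokuchaev, E. Jerez and
J. L. Vilca-Rodr\'iguez \cite[Section 2.1]{DJV}. For a group $G$, they define the
product $\lfloor g,a\rfloor\lfloor h,b\rfloor=\lfloor g,a(g^{-1}h\cdot b)\rfloor$
on a quotient of $kG\otimes A$, check that it is well defined, and obtain $A$ as a
two-sided ideal. The Hopf version of this formula, (\ref{explicit}) below, already
occurs in \cite{AB} as an identity between elements of $\Hom_k(H,A)$. The use of a
projection to encode a partial action is taken from the theory of dilations
\cite{ABV}, and our only lemma is classical. What we add is the observation that,
for any Hopf algebra, no relations need be imposed on $H\otimes A$, together with
the proofs that result from it.

In section 2, we recall the definitions and prove Theorems 1--3 of \cite{AB} in
their full generality. The antipode need not be invertible, the partial action
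need not be symmetric, and no result on partial actions is quoted.

In section 3, we check that the existence proof needs neither internal Homs nor
images, by carrying it out in an arbitrary braided monoidal category. This removes
the hypotheses ``abelian'' and ``left closed'' from the existence statement of
\cite{CP}. Section 2 does not depend on it.

\section{Enveloping actions}

\subsection{Partial Hopf actions}

Let $H$ be a Hopf algebra over a field $k$, with antipode $S$. Modules are left
modules, and $H$ acts diagonally on their tensor products. An {\it $H$-module
algebra} is an associative algebra $B$, possibly without unit, which is an
$H$-module and whose product $B\otimes B\to B$ is $H$-linear:
\[
h\hits(xy)=\sum (h_{(1)}\hits x)(h_{(2)}\hits y).
\]
If $B$ has a unit, the usual condition on it is automatic, because
$h\hits 1_B=\sum h_{(1)}\hits\bigl(1_B(S(h_{(2)})\hits 1_B)\bigr)=\epsilon(h)1_B$.

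A {\it partial action} \cite{CJ} of $H$ on a unital algebra $A$ is a linear map
$p:H\otimes A\to A$, written $p(h\otimes a)=h\cdot a$, which satisfies
\begin{enumerate}
\item[(P1)] $1_H\cdot a=a$,
\item[(P2)] $h\cdot(ab)=\sum(h_{(1)}\cdot a)(h_{(2)}\cdot b)$,
\item[(P3)] $h\cdot(g\cdot a)=\sum(h_{(1)}\cdot 1_A)(h_{(2)}g\cdot a)$.
\end{enumerate}
Fix such an action, and put
\[
U=H\otimes A,\qquad g\hits(h\otimes a)=gh\otimes a,\qquad \iota(a)=1_H\otimes a.
\]
Axiom (P1) says that $p\iota=\id_A$. We use the other two only in the form
\begin{equation}\label{axiom}
h\cdot(a\,p(y))=\sum p(h_{(1)}\otimes a)\,p(h_{(2)}\hits y)
\qquad(h\in H,\ a\in A,\ y\in U).
\end{equation}
Indeed, for $y=g\otimes b$ the left side is
$\sum(h_{(1)}\cdot a)(h_{(2)}\cdot 1_A)(h_{(3)}g\cdot b)$ by (P2) and (P3), and
(P2) merges the first two factors.

\subsection{Induced partial actions}

A right ideal with unit $e$ in an $H$-module algebra carries the induced partial
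action $h\cdot a=e(h\hits a)$. The following notions from \cite{AB} express that
$A$ arises in this way.

\begin{defi}
An enveloping action of $A$ is an $H$-module algebra $B$ together with a linear
map $\theta:A\to B$ such that
\begin{enumerate}
\item[(E1)] $\theta$ is injective and multiplicative;
\item[(E2)] $\theta(A)$ is a right ideal of $B$;
\item[(E3)] $\theta(h\cdot a)=\theta(1_A)(h\hits\theta(a))$ for all $h\in H$ and
$a\in A$;
\item[(E4)] $B=H\hits\theta(A)$, the span of the elements $h\hits\theta(a)$.
\end{enumerate}
It is minimal if $0$ is the only $H$-submodule $M$ of $B$ with $\theta(1_A)M=0$.
\end{defi}

\subsection{Existence of enveloping actions}

The antipode enters the proof only through the classical tensor identity, that is,
the invertibility of a fusion operator in the language of \cite{BLV}. We include
its proof.

\begin{lemma}\label{free}
Let $V$ and $W$ be $H$-modules. The elements $h\hits(\iota(a)\otimes v)$ span
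$U\otimes V$, and every linear map $\iota(A)\otimes V\to W$ has a unique
$H$-linear extension $U\otimes V\to W$.
\end{lemma}

\begin{proof}
The map $\Gamma_V:H\otimes(A\otimes V)\to U\otimes V$ given by
\[
\Gamma_V(h\otimes a\otimes v)=h\hits(\iota(a)\otimes v)
=\sum (h_{(1)}\otimes a)\otimes(h_{(2)}\hits v)
\]
is $H$-linear when $H$ acts on the first factor of its domain. By the antipode
axioms, it has the inverse
$(h\otimes a)\otimes v\mapsto\sum h_{(1)}\otimes a\otimes(S(h_{(2)})\hits v)$.
So $U\otimes V$ is the free $H$-module on the vector space $\iota(A)\otimes V$.
\end{proof}

In particular, there is a unique $H$-linear map $U\otimes U\to U$, written
$x\otimes y\mapsto xy$, such that
\begin{equation}\label{product}
\iota(a)\,y=\iota(a\,p(y))\qquad(a\in A,\ y\in U).
\end{equation}

\begin{teo}\label{existence}
With this product, $p$ is multiplicative and $(U,\iota)$ is an enveloping action
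of $A$.
\end{teo}

\begin{proof}
The product sends $h\hits(\iota(a)\otimes y)$ to $h\otimes a\,p(y)$. So the two
sides of (\ref{axiom}) are the values at $h\hits(\iota(a)\otimes y)$ of the linear
maps $x\otimes z\mapsto p(xz)$ and $x\otimes z\mapsto p(x)p(z)$. These elements
span $U\otimes U$, hence $p$ is multiplicative. It follows that
\[
(\iota(a)y)z=\iota(a\,p(y)p(z))=\iota(a\,p(yz))=\iota(a)(yz).
\]
Both bracketings are $H$-linear maps on $U\otimes U\otimes U$, so they coincide by
Lemma \ref{free} with $V=U\otimes U$. Thus $U$ is an $H$-module algebra.

Condition (E1) follows from $p\iota=\id_A$ and (\ref{product}) with $y=\iota(b)$.
Condition (E2) is contained in (\ref{product}), and (E3) is its case $a=1_A$.
Finally, (E4) holds because $h\otimes a=h\hits\iota(a)$.
\end{proof}

This proves the globalization theorem. The particular model used in \cite{AB},
called the {\it standard} enveloping action, is an image of $U$. Give
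$\Hom_k(H,A)$ the operations
\[
(f*f')(g)=\sum f(g_{(1)})f'(g_{(2)}),\qquad (h\hits f)(g)=f(gh),
\]
and define $\varphi:A\to\Hom_k(H,A)$ by $\varphi(a)(g)=g\cdot a$.

\begin{cor}\label{standard}
Let $B=H\hits\varphi(A)$. Then $(B,\varphi)$ is an enveloping action of $A$, and
$\Psi(x)(g)=p(g\hits x)$ defines a surjective morphism of $H$-module algebras
$\Psi:U\to B$.
\end{cor}

\begin{proof}
By its definition, $\Psi:U\to\Hom_k(H,A)$ is $H$-linear and $\Psi\iota=\varphi$,
so its image is $B$. Since $p$ is multiplicative,
\[
\Psi(xy)(g)=\sum p(g_{(1)}\hits x)\,p(g_{(2)}\hits y)=(\Psi(x)*\Psi(y))(g).
\]
The module algebra axioms and (E1)--(E4) all pass to a homomorphic image, except
for injectivity. That follows from $\varphi(a)(1_H)=a$.
\end{proof}

\subsection{Minimal enveloping actions}

Every enveloping action is an image of $U$ as well, so it can be compared with the
standard one by looking at kernels.

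\begin{teo}\label{unique}
For every enveloping action $(B',\theta)$ of $A$ there is a unique morphism of
$H$-module algebras $\Phi:B'\to B$ with $\Phi\theta=\varphi$. It is surjective,
and it is bijective if and only if $(B',\theta)$ is minimal. Consequently
$(B,\varphi)$ is minimal, and all minimal enveloping actions of $A$ are isomorphic
to it.
\end{teo}

\begin{proof}
Define $\pi:U\to B'$ by $\pi(h\otimes a)=h\hits\theta(a)$. This map is $H$-linear,
it is onto by (E4), and (E3) reads
\begin{equation}\label{restrict}
\theta(1_A)\pi(y)=\theta(p(y))\qquad(y\in U).
\end{equation}
Multiplying on the left by $\theta(a)$ gives
$\pi(\iota(a))\pi(y)=\pi(\iota(a)y)$. So the $H$-linear maps
$x\otimes y\mapsto\pi(x)\pi(y)$ and $x\otimes y\mapsto\pi(xy)$ agree by Lemma
\ref{free}, that is, $\pi$ is multiplicative.

Put $y=g\hits x$ in (\ref{restrict}) and let $g$ vary. As $\theta$ is injective,
we get
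\[
\Psi(x)=0\quad\Longleftrightarrow\quad\theta(1_A)\,(H\hits\pi(x))=0 .
\]
Hence $\ker\pi\subseteq\ker\Psi$. Equality holds exactly when $\theta(1_A)$
annihilates no nonzero cyclic submodule of $B'$, which means that $(B',\theta)$ is
minimal. Therefore $\Psi=\Phi\pi$ for a surjective morphism $\Phi$, which is
injective exactly in the minimal case. We have $\Phi\theta=\Psi\iota=\varphi$, and
this determines $\Phi$ by (E4). For $(B',\theta)=(B,\varphi)$ the map $\Phi$ is
the identity, so $(B,\varphi)$ is minimal.
\end{proof}

The proof is now complete: Corollary \ref{standard} is Theorem 1 of \cite{AB}, and
Theorem \ref{unique} contains Theorems 2 and 3 of that paper.

Although we did not need it, the inverse of $\Gamma_U$ gives the product of $U$
explicitly:
\begin{equation}\label{explicit}
(h\otimes a)(g\otimes b)=\sum h_{(1)}\otimes a\,(S(h_{(2)})g\cdot b).
\end{equation}
As an example, let $L$ be a subgroup of a group $G$, and let $kG$ act partially on
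$A=k$ by $g\cdot 1=1$ for $g\in L$ and $g\cdot1=0$ for $g\in G\setminus L$. Then
$U$ has the basis $u_g=g\otimes1$, where $u_gu_h=u_g$ if $gL=hL$ and $u_gu_h=0$
otherwise. The map $\Psi$ sends $u_g$ to the characteristic function of $Lg^{-1}$,
so $B$ is the algebra of finitely supported functions on $L\backslash G$. If $L$
is nontrivial, then $U$ is not minimal. This is consistent with the uniqueness
theorem for groups in \cite{DE}, which concerns two-sided ideals, whereas
$\iota(A)$ is here only a right ideal.

\section{Braided monoidal categories}

Let $\mathcal C$ be any braided monoidal category, taken to be strict, with
braiding $c$. We write an object for its identity morphism. Let
$(H,\mu,\eta,\Delta,\epsilon,S)$ be a Hopf algebra and $(A,m,u)$ a unital algebra
in $\mathcal C$. Put
\[
U=H\otimes A,\qquad \lambda=\mu\otimes A,\qquad \iota=\eta\otimes A,\qquad
\delta=(H\otimes c_{H,A})(\Delta\otimes A).
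\]
Then $\lambda$ is a left action on $U$, and $\delta:U\to U\otimes H$ is a right
coaction by the coalgebra axioms and the naturality of $c$. A partial action is a
morphism $p:U\to A$ satisfying (P1)--(P3). With $e=p(H\otimes u)$, these read
\[
p\iota=A,\qquad p(H\otimes m)=m(p\otimes p)(\delta\otimes A),\qquad
p(H\otimes p)=m(e\otimes p\lambda)(\Delta\otimes U).
\]
Set $r=m(A\otimes p):A\otimes U\to A$.

\begin{prop}
For every partial action in $\mathcal C$, there is an associative $H$-linear
product $m_U$ on $U$ which makes $(U,\iota)$ an enveloping action. That is,
$\iota$ is a multiplicative split monomorphism, and
\[
m_U(\iota\otimes U)=\iota r,\qquad
r\bigl(u\otimes\lambda(H\otimes\iota)\bigr)=p,\qquad
\lambda(H\otimes\iota)=U.
\]
\end{prop}

\begin{proof}
For an $H$-module $(V,\lambda_V)$, the diagonal action on $U\otimes V$ composed
with $H\otimes\iota\otimes V$ is $\Gamma_V=(U\otimes\lambda_V)(\delta\otimes V)$.
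Since $\delta$ is a coaction, replacing $\lambda_V$ by $\lambda_V(S\otimes V)$
gives its inverse. So $U\otimes V$ is free on $A\otimes V$, as in Lemma
\ref{free}.

Inserting $u$ in the last factor of (P2) gives $p=m(p\otimes e)\delta$. By (P2),
(P3) and the coassociativity of $\delta$, we obtain the analogue of (\ref{axiom}):
\begin{align*}
p(H\otimes r)&=m\bigl(p\otimes p(H\otimes p)\bigr)(\delta\otimes U)\\
&=m\bigl(m(p\otimes e)\delta\otimes p\lambda\bigr)(\delta\otimes U)
=m(p\otimes p)\Gamma_U .
\end{align*}
The $H$-linear morphism $m_U=(H\otimes r)\Gamma_U^{-1}$ therefore satisfies
$pm_U=m(p\otimes p)$, and $m_U(\iota\otimes U)=\iota r$ by construction. Both
$m_U(m_U\otimes U)$ and $m_U(U\otimes m_U)$ restrict along
$\iota\otimes U\otimes U$ to $\iota m(m\otimes A)(A\otimes p\otimes p)$, so they
are equal by freeness. The remaining assertions follow from $p\iota=A$ and the
unit axioms of $A$ and $H$.
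\end{proof}

This proposition concerns existence only. For minimal enveloping actions in
categories that are abelian and left closed, see \cite{CP}.

\end{document}
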